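\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\tV}{\widetilde V}
\newcommand{\hV}{\widehat V}
\newcommand{\Ah}{\widehat A}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The best constant]{On the best constant in the inequality between scalar curvature and spectrum of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
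\subjclass[2020]{Primary 58J50; Secondary 53C21, 53C35, 57R65}
\keywords{Scalar curvature, bottom of the spectrum, amenability, surgery, locally symmetric space}

\begin{abstract}
On a closed $n$-manifold which is enlargeable, or spin with non-zero $\Ah$-genus, the bound $\scal\ge -n(n-1)$ forces $\lambda_0\le (n-1)^2/4$ on the universal covering (Davaux). We prove converse statements. Every closed manifold of dimension $n\ge4$ with non-amenable fundamental group carries metrics with $\scal\ge-n(n-1)$ and $\lambda_0$ arbitrarily close to $n(n-2)/4$, or larger. This determines the best bound on each manifold covered by Davaux's theorem to within $1/4$. It also shows that locally symmetric metrics of non-compact type do not maximize $\lambda_0$, except for real hyperbolic manifolds and possibly complex hyperbolic surfaces. The value $(n-1)^2/4$ itself is approached on every closed spin manifold of dimension $n\ge5$ whose fundamental group contains that of a closed hyperbolic $n$-manifold, and on the interior of every compact connected manifold with boundary.
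\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a closed connected manifold of dimension $n$, and let $\lambda_0(\tV,g)$ be the bottom of the spectrum of the Laplacian on the universal covering of $(V,g)$. R.~Brooks \cite{Bro81} proved that this number vanishes exactly when $\pi_1(V)$ is amenable. K.~Ono \cite{Ono} found that, when index theory excludes positive scalar curvature, $\lambda_0$ is bounded in terms of the infimum of the scalar curvature. To state the present form of his result, put
$$\Lambda(V)=\sup\{\lambda_0(\tV,g)\;:\;\scal(g)\ge -n(n-1)\}.$$

\begin{theorem}[H. Davaux \cite{Dav}; J. Wang and B. Zhu \cite{WZ1}]\label{known}
Assume that $V$ is spin with non-zero $\Ah$-genus, or is enlargeable, or admits a metric of non-positive sectional curvature. Then
\begin{equation}\label{davaux}
\Lambda(V)\le \frac{(n-1)^2}{4}.
\end{equation}
\end{theorem}

The first two cases are Davaux's. The third is a special case of the theorem of Wang and Zhu, which covers rationally essential manifolds with spin universal covering whose fundamental group satisfies the strong Novikov conjecture. Under these assumptions they also proved that only hyperbolic metrics have $\scal\ge-n(n-1)$ and $\lambda_0=(n-1)^2/4$ \cite{WZ2}. Versions for open manifolds are due to O.~Munteanu and Jiaping Wang \cite{MW} in dimension three, and to D.~Liu \cite{Liu}.

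The inequality \eqref{davaux} is called optimal because hyperbolic manifolds attain it. This leaves open the best bound on any other manifold. For a locally symmetric space one may expect the symmetric metric to be extremal, as complex hyperbolic space is among K\"ahler manifolds with a lower Ricci bound \cite{Mun}. For a product of hyperbolic surfaces this would give $\Lambda=n(n-1)/8$, about half of \eqref{davaux}. One may also expect a better bound when the $\Ah$-genus is non-zero, since it vanishes on hyperbolic manifolds.

We show that both expectations are wrong. Our first result says that on any manifold with non-amenable fundamental group, scalar curvature can be exchanged for spectral gap at a rate which depends only on the dimension.

\begin{theo}\label{A}
Let $(V,g_0)$ be a closed connected Riemannian manifold of dimension $n\ge4$ with non-amenable fundamental group and $\scal(g_0)\ge-\sigma$, where $\sigma\ge0$. For all $\kappa,\eps>0$ there is a metric $g$ on $V$ such that
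$$\scal(g)\ge-\sigma-\kappa-\eps,\qquad
\lambda_0(\tV,g)\ge\lambda_0(\tV,g_0)+\frac{n-2}{4(n-1)}\,\kappa-\eps .$$
In particular $\Lambda(V)\ge n(n-2)/4$.
\end{theo}

The last assertion follows by letting $\kappa\to\infty$ and rescaling. Together with Brooks' theorem and Theorem \ref{known}, it gives a dichotomy.

\begin{corollary}\label{dicho}
Let $V$ be as in Theorem \ref{known}, with $n\ge4$. If $\pi_1(V)$ is amenable then $\Lambda(V)=0$. Otherwise
$$\frac{(n-1)^2}{4}-\frac14\;\le\;\Lambda(V)\;\le\;\frac{(n-1)^2}{4}.$$
\end{corollary}

So, once the fundamental group is non-amenable, no topological assumption can improve \eqref{davaux} by more than $1/4$. This applies to higher rank lattices, and to the product of a surface of genus two with a torus of any dimension at least two.

\begin{corollary}\label{symm}
Let $(V,g_0)$ be a closed locally symmetric space of non-compact type which is neither real hyperbolic nor a complex hyperbolic surface. Then $V$ carries a metric $g$ with $\scal(g)\ge\scal(g_0)$ and $\lambda_0(\tV,g)>\lambda_0(\tV,g_0)$.
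\end{corollary}

For a large class of fundamental groups we remove the remaining $1/4$.

\begin{theo}\label{B}
Let $V$ be a closed connected spin manifold of dimension $n\ge5$. If $\pi_1(V)$ contains the fundamental group of a closed hyperbolic $n$-manifold, then $\Lambda(V)\ge(n-1)^2/4$. If moreover $V$ is as in Theorem \ref{known}, then $\Lambda(V)=(n-1)^2/4$.
\end{theo}

For instance, $\Lambda(V_0\#X)=(n-1)^2/4$ whenever $n\ge5$, $X$ is hyperbolic and both summands are spin, since the sum is then enlargeable. Hence the rigidity theorem of \cite{WZ2} has no topologically stable version. We also obtain the optimality of the $\Ah$-genus case of Davaux's theorem.

\begin{corollary}\label{Ahat}
In every dimension $n=4k$, the supremum of $\Lambda(V)$ over closed spin manifolds with non-zero $\Ah$-genus is $(n-1)^2/4$.
\end{corollary}

These two statements rest on a result for open manifolds, which needs no assumption on the topology.

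\begin{theo}\label{C}
Let $W$ be a compact connected manifold of dimension $n\ge3$ with non-empty boundary. For every $\eps>0$ the interior of $W$ carries a complete metric with $\scal\ge-n(n-1)$ and $\lambda_0\ge(n-1)^2/4-\eps$. The same bound on $\lambda_0$ holds on all its coverings.
\end{theo}

We do not determine $\Lambda(V)$ in all cases: when Theorem \ref{B} does not apply, we do not in general know its position in the interval of Corollary \ref{dicho}. The closest earlier construction known to us is that of Kazaras, Song and Xu \cite{KSX}, who increase the volume entropy of a hyperbolic $3$-manifold while keeping $\scal\ge-6$. Since $\lambda_0$ is only bounded from above by the entropy, their result gives no lower bound for $\Lambda$.

\section{Outline of the proofs}

We write $\Delta=\dv\operatorname{grad}$ and
$$c=\frac{4(n-1)}{n-2},\qquad \rho=\frac{n-1}{2}.$$
A \emph{$\G$-covering} $\hV\to V$ is a principal $\G$-bundle, not necessarily connected. The number $\lambda_0(\hV,g)$ is the infimum of $\|\nabla f\|^2/\|f\|^2$ over compactly supported Lipschitz functions. Metrics and functions keep their names when they are lifted. The letter $C$ denotes constants which may change from line to line.

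There are three constructions.
\begin{enumerate}
\item \textbf{Surgery} (Section \ref{surgery}). Surgeries of codimension at least three can be performed with arbitrarily small loss in both $\inf\scal$ and $\lambda_0$. We use the neck of Gromov--Lawson \cite{GL} and Schoen--Yau \cite{SY}, and close it by a very short cap so that no small eigenvalue appears. Related constructions are found in \cite{BD,BDS}.

\item \textbf{Sinks} (Section \ref{sinks}). We open many small Schwarzschild necks in $V$, in the manner of Brill and Lindquist \cite{BL}. Each neck leads to a piece of non-negative scalar curvature whose covering is non-amenable, and which therefore acts as a Dirichlet boundary. As in the crushed ice problem of Rauch and Taylor \cite{RT}, the necks raise $\lambda_0$ by their capacity per unit volume. They lower the scalar curvature by $c$ times the same amount. The topology we have added is then removed by (1). This proves Theorem \ref{A}.

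\item \textbf{Handles at infinity} (Section \ref{open}). Starting from $\HH^n$, we attach handles of any index less than $n$ at conformal infinity. The handles are slowly varying families of Loewner--Nirenberg metrics \cite{LN}, and a power of the defining function serves as a supersolution, as in \cite{Lee}. For handles of index one, compare \cite{MP}. This proves Theorem \ref{C}.
\end{enumerate}
Theorem \ref{B} is deduced from (1) and (3) in Section \ref{proofB}. The remaining corollaries are proved in Section \ref{cons}.

Two standard facts are used throughout. The first is the localization formula
\begin{equation}\label{IMS}
|\nabla(f\cos\vartheta)|^2+|\nabla(f\sin\vartheta)|^2=|\nabla f|^2+f^2|\nabla\vartheta|^2 .
\end{equation}
The second is Hardy's inequality. If $|\nabla r|=1$ and $r\Delta r\ge3/2$ on a region $\{r_1\le r\le r_0\}$, then
\begin{equation}\label{hardy}
\int_{r_1\le r\le r_0}\frac{f^2}{r^2}\le C\int_{r_1\le r\le r_0}|\nabla f|^2+\frac{C}{r_0^{2}}\int_{r_0/2\le r\le r_0}f^2 ,
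\end{equation}
where $r_1<r_0/2$, $C$ is universal, and no boundary condition is imposed on $f$. Indeed $\dv(\nabla r/r)\ge1/(2r^2)$. One integrates this against $(\zeta f)^2$, where $\zeta=1$ for $r\le r_0/2$ and $\zeta=0$ at $r_0$. The boundary term at $r_1$ has the favourable sign.

\section{Surgery and the bottom of the spectrum}\label{surgery}

\begin{proposition}\label{surg}
Let $(V,g)$ be a closed Riemannian $n$-manifold with $\scal\ge-\sigma$, where $\sigma\ge0$. Let $V'$ be obtained from $V$ by surgery on an embedded $S^k\times D^{n-k}$, with $0\le k\le n-3$. Let a $\G$-covering of the trace of the surgery be given, with restrictions $\hV$ and $\hV'$. For every $\eps>0$ there is a metric $G$ on $V'$ such that
$$\scal(G)\ge-\sigma-\eps,\qquad\lambda_0(\hV',G)\ge\lambda_0(\hV,g)-\eps .$$
\end{proposition}

\begin{proof}
Put $m=n-k-1\ge2$. We use five parameters $r_0,r_2,\alpha,r_1,\delta$, chosen in this order, each small with respect to the preceding ones.

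\emph{(a) Passing to a warped product.}
Let $S$ be the surgery sphere and $g_S$ its induced metric. By the normal exponential map and an orthonormal framing, identify a neighbourhood of $S$ with $S\times\{z\in\RR^{m+1}:|z|\le2r_0\}$. Put $r=|z|$ and $g_P=g_S+|dz|^2$. The smooth tensor $g-g_P$ vanishes on $S$, and by the Gauss lemma it has no $dr$-component. Fix a cut-off $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $b(r)=r-\alpha r^{3/2}$, set
$$K=(b^2-r^2)\,g_{S^m},\qquad g_1=g-\chi(r/r_1)(g-g_P),\qquad G=g_1+\chi(r/r_0)K .$$
For $j=0,1,2$ we have $|\nabla^jK|\le C\alpha r^{1/2-j}$ and $|\nabla^j(g_1-g_P)|\le Cr^{1-j}$, with $C$ independent of the parameters.

The metric $g_P+K=g_S+dr^2+b^2g_{S^m}$ has scalar curvature $\scal(g_S)+R_b$, where
\begin{equation}\label{Rb}
R_b=m(m-1)\frac{1-b'^2}{b^2}-2m\frac{b''}{b}.
\end{equation}
For our choice of $b$ this is at least $3\alpha r^{-3/2}$. In coordinates, the scalar curvature is linear in the second derivatives of the metric and quadratic in its first derivatives. The bounds above therefore give, for $r\le r_0$,
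$$\scal(G)=\scal(g_1)+R_b+O(\alpha r^{-1/2})\ge\scal(g_1)+\alpha r^{-3/2}.$$
Now $g_1=g$ for $r\ge2r_1$, and $\scal(g_1)\ge-C/r_1$ for $r\le2r_1$. Hence $\scal(G)\ge-\sigma$ for $r\le r_0$. For $r\ge r_0$ the metric $G$ is within $C(r_0)\alpha$ of $g$ in the $C^2$ norm, so $\scal(G)\ge-\sigma-\eps$ there. We also record that $|G-g|\le C(\alpha+r_1)$, and that
\begin{equation}\label{mc}
|\nabla r|_G=1,\qquad r\Delta_Gr=m+O(r^{1/2})\ge3/2\qquad\text{for }r\le r_0 .
\end{equation}

\emph{(b) The cap.}
For $r\le r_1$ we have $G=dr^2+g_S+b^2g_{S^m}$. We replace this part by a metric $dr^2+g_r+b(r)^2g_{S^m}$ on an interval $r_*\le r\le r_1$. The coordinate $r$ is now allowed to be negative.

First modify $b$ on $(r_1/2,r_1)$, keeping it concave, so that it is affine for $r\le r_1/2$. Its slope $\tau$ there satisfies $1/2\le\tau\le1-\alpha\sqrt{r_1}$, and $R_b\ge\alpha r_1^{-3/2}$ as long as $b>0$.

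Next choose a smooth non-decreasing function $\psi$, equal to $0$ on $(-\infty,0]$ and to $1$ near $+\infty$, with $(1+x)\psi'(x)\le(1-\tau^2)/4$. This is possible because $\int^\infty dx/(1+x)$ diverges. The function $\beta(x)=1+\tau\int_0^x\psi$ satisfies $\beta^2R_\beta\ge1-\tau^2$, and it has slope $\tau$ for large $x$. Near the zero of the affine function $b$, we may therefore replace $b$ by $\delta\beta((r-r')/\delta)$ for a suitable $r'$. We still have $R_b\ge\alpha r_1^{-3/2}$, which dominates $|\scal(g_S)|$. Moreover $b'\ge0$, and $b=\delta$ for $r\le r'$.

For $r\le r'$ we keep $b=\delta$ and close up the factor $S$. Put $w=\sqrt\delta$. If $k=0$, put $r_*=r'-w$ and glue the two cylinders at $r_*$. If $k\ge1$, choose $a_0>0$ with $a_0^2g_{S^k}\le g_S$. On an interval of length $w$, pass from $g_S$ to $a_0^2g_{S^k}$ through monotone convex combinations. Further inwards take $g_r=a(r)^2g_{S^k}$, where:
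\begin{itemize}
\item $a=w\sin((r-r_*)/w)$ on $[r_*,r_*+w]$;
\item $0\le(\log a)'\le1/w$ and $|(\log a)''|\le C/w^2$ on the rest of the interval;
\item $a=a_0$ near the outer end.
\end{itemize}
This takes a length $O(w\log(1/w))$. The resulting metric on $D^{k+1}$ has scalar curvature at least $-C/\delta$, while the sphere $S^m$ contributes $m(m-1)/\delta^2$.

We have obtained a smooth metric $G$ on $V'$ with $\scal(G)\ge-\sigma-\eps$. For small $\delta$ we have $r_*\ge-2r_1$. Since $\partial_rg_r\ge0$ and $b'\ge0$, we also have $\Delta_Gr\ge0$ for $r_*<r\le r_1$.

\emph{(c) The spectrum.}
On $Z=\{r\le r_2\}$ the vector field $Y=(r-r_*)\nabla r$ is smooth and satisfies $|Y|\le3r_2$ and $\dv Y\ge1$. Integration by parts gives $\|f\|\le6r_2\|\nabla f\|$ for $f$ compactly supported in the lift of $Z$ and vanishing on its boundary.

Let $\vartheta$ be equal to $\pi/2$ for $r\le r_1$, to $0$ for $r\ge r_2$, and affine in $\log r$ in between. Let $f$ be any test function on $\hV'$. Then $f\cos\vartheta$ may be viewed as a function on $\hV$, so \eqref{IMS} gives
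$$\|\nabla f\|^2+\|f\nabla\vartheta\|^2\ge\min\Big\{\big(1-C(\alpha+r_1)\big)\lambda_0(\hV,g),\;\frac1{36r_2^2}\Big\}\|f\|^2 .$$
By \eqref{mc} and \eqref{hardy},
$$\|f\nabla\vartheta\|^2\le\frac{C(r_0)}{\log^2(r_2/r_1)}\big(\|\nabla f\|^2+\|f\|^2\big).$$
The bound on $\lambda_0$ follows from the order in which the parameters were chosen.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sinks}

Put $\G=\pi_1(V)$. Let $\gamma_1,\dots,\gamma_q$ generate the subgroup of orientation-preserving loops. This subgroup has index at most two, so it is non-amenable.

\subsection{The model sink}

Fix a smooth radial function $\theta\ge0$, supported in the open unit ball of $\RR^n$ and positive for $|z|\le1/2$, with integral $\omega=c(n-2)\vol(S^{n-1})$. Let $U>0$ be the solution of $-c\Delta U=\theta$ which vanishes at infinity. Then $U=|z|^{2-n}$ for $|z|\ge1$. The metric $g_U=U^{4/(n-2)}|dz|^2$ has positive scalar curvature for $|z|\le1/2$. For $|z|\ge1$ it is the Euclidean metric in the coordinate $y=z/|z|^2$.

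By \cite{GL,SY} we can attach $q$ handles inside $\{|z|<1/4\}$, that is, form the connected sum with $q$ copies of $S^1\times S^{n-1}$, keeping the scalar curvature positive there. Let $\Sigma_R$ be the Riemannian manifold so obtained from $\{|z|\le R\}$. Let $\widehat\Sigma_R$ be its $\G$-covering with monodromy $\gamma_j$ around the $j$-th handle. On the handles we interpret $|z|$ as $0$.

\begin{lemma}\label{model}
There is a constant $C_0$, independent of $R>2$, such that
$$\int_{\widehat\Sigma_R}(1+|z|^2)f^2\le C_0\int_{\widehat\Sigma_R}|\nabla f|^2$$
for all compactly supported $f$, with no boundary condition.
\end{lemma}

\begin{proof}
A connected Galois covering of a closed manifold with non-amenable group has $\lambda_0>0$ \cite{Bro85}. Applied to the double of $\Sigma_2$, this gives $\int_{\widehat\Sigma_2}f^2\le C\int_{\widehat\Sigma_2}|\nabla f|^2$. Now add \eqref{hardy} on each lift of the flat annulus $1/R\le|y|\le1$, where $|y|^{-1}=|z|$.
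\end{proof}

\subsection{The conformal factor}

Fix $g_0$ and $\kappa$; constants may depend on both. For a small parameter $d$, put
$$e=d^{\,n/(n-2)},\qquad\ell=\sqrt{ed},\qquad s=e^2/\ell,\qquad\text{so that}\quad s\ll e\ll\ell\ll d .$$
The symbol $o(1)$ refers to $d\to0$. Let $\{p_i\}$ be a maximal $d$-separated subset of $(V,g_0)$, and let $r$ be the distance to this set. Let $m_i$ be $\kappa/\omega$ times the volume of the Voronoi cell of $p_i$, so that $C^{-1}d^n\le m_i\le Cd^n$. Let $\nu$ be the function equal to $m_is^{-n}\theta(x/s)$ in normal coordinates $x$ at $p_i$, and to zero away from these points. Then $\nu\,d\!\vol_{g_0}$ converges weakly to $\kappa\,d\!\vol_{g_0}$. Define $u>0$ by
\begin{equation}\label{yukawa}
-c\Delta_{g_0}u+\kappa u=\nu .
\end{equation}

\begin{lemma}\label{factor}
\begin{enumerate}
\item Uniformly on $V$, we have $1-o(1)\le u\le1+o(1)+C\big(e/(r+s)\big)^{n-2}$.
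\item In normal coordinates at $p_i$, the functions $u_i(z)=m_i^{-1}s^{n-2}u(sz)$ converge to $U$ in $C^\infty_{\rm loc}(\RR^n)$, uniformly in $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Green function $\mathcal G$ of $-c\Delta+\kappa$ satisfies $0<\mathcal G(x,x')\le C\operatorname{dist}(x,x')^{2-n}$ and $\kappa\int\mathcal G(x,\cdot)=1$. The truncation $\mathcal G_T=\min(\mathcal G,T)$ is continuous. So $\int\mathcal G_T(x,\cdot)\nu$ converges uniformly to $\kappa\int\mathcal G_T(x,\cdot)$, and the latter tends uniformly to $1$ as $T\to\infty$. This gives the lower bound.

The difference $\mathcal G-\mathcal G_T$ is supported where $\operatorname{dist}(x,x')\le\tau$, with $\tau\to0$ as $T\to\infty$. At most one $p_i$ is at distance less than $d/2$ from $x$. It contributes at most $Cd^n(r+s)^{2-n}$ to $\int(\mathcal G-\mathcal G_T)(x,\cdot)\nu$. The other points are $d$-separated and have masses $O(d^n)$, so together they contribute at most $C(\tau+d)^2$. Since $d^n=e^{n-2}$, this proves (1).

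On any fixed ball, $u_i$ satisfies $-c\Delta u_i+\kappa s^2u_i=\theta$ for metrics which converge smoothly to the Euclidean one. By (1) and $s\ll e$, we have $0<u_i\le o(1)+C(1+|z|)^{2-n}$. By elliptic regularity, every sequence of such functions subconverges smoothly to a solution of $-c\Delta U=\theta$ vanishing at infinity. That solution is unique.
\end{proof}

Put $g=u^{4/(n-2)}g_0$. By \eqref{yukawa} and Lemma \ref{factor}(1),
\begin{equation}\label{scalA}
\scal(g)=\Big(\scal(g_0)-\kappa+\frac\nu u\Big)u^{-4/(n-2)}\ge-\sigma-\kappa-o(1).
\end{equation}
Put $\ell_i=m_i^{2/(n-2)}/s$, which is comparable to $\ell$. By Lemma \ref{factor}(2), the metric $\ell_i^{-2}g$ converges smoothly to $g_U$ in the coordinates $z=x/s$ at $p_i$.

For small $d$ we may therefore use a cut-off on $1/4\le|z|\le1/2$ to make $g$ equal to $\ell_i^2g_U$ for $|z|\le1/4$, with positive scalar curvature for $|z|\le1/2$. We then insert the $q$ handles of the model, scaled by $\ell_i$. Doing this at every $p_i$ gives a manifold $V'$, the connected sum of $V$ with finitely many copies of $S^1\times S^{n-1}$. It carries a metric, still called $g$, which satisfies the lower bound in \eqref{scalA}. It also carries a $\G$-covering $\hV'$, which agrees with $\tV$ away from the handles and with the model covering near each $p_i$.

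\subsection{The spectral estimate}

\begin{proposition}\label{gain}
We have $\lambda_0(\hV',g)\ge\lambda-o(1)$, where $\lambda=\lambda_0(\tV,g_0)+\kappa/c$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ and $R>2$. For small $d$, the regions $\{|z|\le R\}$ around the points $p_i$ are disjoint, and each is $2$-bi-Lipschitz to the rescaled model $\ell_i\Sigma_R$. Let $\chi$ be equal to $0$ for $|z|\le1$, to $\log|z|/\log R$ for $1\le|z|\le R$, and to $1$ outside these regions. In the model, $|\nabla\chi|\le|z|/\log R$.

Let $f$ be a test function on $\hV'$ and put $F=\chi f$. With norms taken for $g$, Lemma \ref{model} gives
\begin{equation}\label{cut}
\|f-F\|\le C\ell\,\|\nabla f\|,\qquad\|\nabla F\|\le\Big(1+\frac C{\log R}\Big)\|\nabla f\| ,
\end{equation}
where $C$ does not depend on $R$.

The function $F$ is supported in $\{r\ge s\}$, where $g=u^{4/(n-2)}g_0$ and $\nu=0$. So $\varphi=uF$ is a test function on $\tV$. With all integrals taken for $g_0$, equation \eqref{yukawa} gives
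\begin{equation}\label{energy}
\|\nabla F\|^2=\int u^2|\nabla F|^2=\int|\nabla\varphi|^2+\frac{\Delta u}{u}\varphi^2=\int|\nabla\varphi|^2+\frac\kappa c\,\varphi^2 .
\end{equation}
Thus $\int\varphi^2\le\lambda^{-1}\|\nabla F\|^2$ and $\int|\nabla\varphi|^2\le\|\nabla F\|^2$.

On the other hand $\|F\|^2=\int u^{4/(n-2)}\varphi^2$. By Lemma \ref{factor}(1), for small $d$ and $r\ge s$,
$$u^{4/(n-2)}\le1+\eta+C_\eta\frac{e^4}{r^4}\le1+\eta+C_\eta\frac{\ell^2}{r^2}.$$
Applying \eqref{hardy} on the balls of radius $d/2$ around the lifts of the $p_i$, we get
$$\int\frac{\varphi^2}{r^2}\le C\int|\nabla\varphi|^2+\frac C{d^2}\int\varphi^2 .$$
Since $\ell\ll d$, it follows that
$$\|F\|^2\le\big(1+\eta+o(1)\big)\int\varphi^2+o(1)\int|\nabla\varphi|^2\le\Big(\frac{1+\eta}\lambda+o(1)\Big)\|\nabla F\|^2 .$$
Combine this with \eqref{cut}. Let $d\to0$, and then $\eta\to0$ and $R\to\infty$.
\end{proof}

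\subsection{Removing the handles}

Fix $d$ so small that the errors in \eqref{scalA} and in Proposition \ref{gain} are less than $\eps/2$. For the $j$-th handle at $p_i$, choose a circle which runs once through this handle and then follows $\gamma_j^{-1}$, avoiding all the handles. This circle has trivial monodromy in $\hV'$. It preserves orientation, so its normal bundle is trivial. We may take all these circles embedded and disjoint.

The manifold $V'$ is the upper boundary of $V\times[0,1]$ with $1$-handles attached. Attach $2$-handles along the chosen circles. Each of them cancels the corresponding $1$-handle, so the resulting bordism is diffeomorphic to $V\times[0,1]$. The $\G$-covering extends over this bordism, and is therefore the universal covering at both ends.

Thus surgery on the circles turns $(V',\hV')$ into $(V,\tV)$. The circles have codimension $n-1\ge3$. Finitely many applications of Proposition \ref{surg} finish the proof of Theorem \ref{A}. \qed

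\section{Proof of Theorem \ref{C}}\label{open}

\subsection{Good pairs}

\begin{definition}
Let $W$ be a compact manifold with boundary. A metric $g$ and a function $t$ on its interior form an \emph{$\eps$-good pair} if
\begin{equation}\label{good}
\scal(g)\ge-n(n-1)-\eps,\qquad\Delta t-\rho|\nabla t|^2\ge\rho-\eps,
\end{equation}
and if $y=e^{-t}$ is a smooth defining function of $\partial W$ such that $\bar g=y^2g$ extends to a smooth metric on $W$ with $|dy|_{\bar g}=1$ on $\partial W$.
\end{definition}

Such a metric is complete. The positive function $h=e^{-\rho t}$ satisfies $-\Delta h\ge(\rho^2-\rho\eps)h$, so
\begin{equation}\label{super}
\lambda_0\ge\rho^2-\rho\eps\quad\text{on every covering.}
\end{equation}
In terms of $\bar g$, the two quantities in \eqref{good} are
\begin{equation}\label{conf}
\begin{gathered}
\scal(g)=-n(n-1)|dy|^2+2(n-1)y\Delta y+y^2\scal(\bar g),\\
\Delta_gt-\rho|\nabla t|_g^2=\rho|dy|^2-y\Delta y .
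\end{gathered}
\end{equation}
For example, the Euclidean unit ball with $y=(1-|z|^2)/2$ gives a $0$-good pair, namely hyperbolic space.

\begin{lemma}\label{ends}
Let $(g,t)$ be $\eps$-good, let $\eps'>\eps$, and let $\gamma_y$ be a smooth family of metrics on $\partial W$. Then $g$ can be changed near infinity so that the pair is $\eps'$-good and $\bar g=dy^2+\gamma_y$ in a collar of $\partial W$.
\end{lemma}

\begin{proof}
In the collar defined by the gradient lines of $y$, we have $\bar g=|dy|^{-2}dy^2+\bar g_y$. Replace this by $(1-\tau)\bar g+\tau(dy^2+\gamma_y)$. Here $\tau$ is a function of $t$ which goes from $0$ to $1$ on $[T,2T]$, with first and second derivatives $O(1/T)$. For $t\ge T$ we then have $|dy|^2=1+O(y)$, while $y\Delta y$ and $y^2\scal(\bar g)$ are $O(1/T)$. Take $T$ large in \eqref{conf}.
\end{proof}

\subsection{A family of models}

Fix $1\le k\le n-1$ and put $q=n-k-1$. Let $N$ be a $k$-manifold with a function $\varphi$ such that, for a constant $\mu\in[0,1]$,
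\begin{equation}\label{frozen}
\scal(g_N)=-k(k-1)\mu^2,\qquad|\nabla\varphi|^2=\mu^2,\qquad\Delta\varphi=(k-1)\mu^2 .
\end{equation}
On $N\times\RR^{q+1}$, with polar radius $r$ in the second factor, consider
\begin{equation}\label{warp}
g=dr^2+a(r)^2g_N+b(r)^2g_{S^q},\qquad t=\varphi+\log a .
\end{equation}
Here $a>0$ is even, and $b$ is odd with $b'(0)=1$ and $b>0$ for $r>0$. The two quantities in \eqref{good} are then
\begin{align*}
\mathcal R&=-2k\frac{a''}a-2q\frac{b''}b-k(k-1)\frac{a'^2+\mu^2}{a^2}+q(q-1)\frac{1-b'^2}{b^2}-2kq\frac{a'b'}{ab},\\
\mathcal E&=\Big(\frac{a'}a\Big)'+\frac{a'}a\Big(k\frac{a'}a+q\frac{b'}b\Big)+(k-1)\frac{\mu^2}{a^2}-\rho\,\frac{a'^2+\mu^2}{a^2}.
\end{align*}

\begin{lemma}\label{family}
For every $\eps>0$ there is a smooth family $(a_\mu,b_\mu)$, $\mu\in[0,1]$, of such functions with $a_\mu\ge1$ and the following properties.
\begin{enumerate}
\item $a_1=\cosh$ and $b_1=\sinh$.
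\item $a_\mu=A(\mu)\cosh r$ and $b_\mu=B(\mu)\sinh r$ for all $r$ larger than a constant.
\item $\mathcal R\ge-n(n-1)-\eps$ and $\mathcal E\ge\rho-\eps$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\operatorname{sn}(\theta)=\sin(\mu\theta)/\mu$, with $\operatorname{sn}(\theta)=\theta$ for $\mu=0$. We first look for a metric of the form
$$a^2\big(g_N+d\theta^2+\operatorname{sn}^2(\theta)\,g_{S^q}\big)$$
with scalar curvature $-n(n-1)$, where $a$ is a function of $\theta$ and $a(0)=1$. This is the radial initial value problem for a semilinear elliptic equation in $a^{(n-2)/2}$. It has a unique smooth solution near $\theta=0$, depending smoothly on $\mu$. The metric has the form \eqref{warp}, with $dr=a\,d\theta$ and $b=a\operatorname{sn}(\theta)$.

With primes denoting derivatives in $r$, put
$$p=\frac{a'}a,\qquad w=\frac{b'}b-\frac{a'}a,\qquad\xi=\frac\mu a,\qquad Y=1-p^2-\xi^2,\qquad Z=pw-\xi^2 .$$
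We have
$$b^{-2}=w^2+\xi^2,\qquad\xi'=-p\xi,\qquad w'=-pw-w^2-\xi^2 .$$
Substituting in $\mathcal R$ gives $\mathcal R/(n-1)=-2p'-np^2-2qpw+(q-k+1)\xi^2$. So the equation $\mathcal R=-n(n-1)$ reads
\begin{equation}\label{ode}
p'=\tfrac n2Y+\xi^2-qZ .
\end{equation}
It follows that
\begin{equation}\label{coop}
\mathcal E=\rho+\tfrac12Y,\qquad Y'=-npY+2qpZ,\qquad Z'=\tfrac n2wY-\big((q+1)w+p\big)Z .
\end{equation}

For $\mu=1$ the solution is $a=\cosh r$, $b=\sinh r$, and $Y=Z=0$. Let $\mu<1$. Since $w\sim1/r$ near $0$, equation \eqref{ode} gives
$$Y(0)=1-\mu^2>0,\qquad Z(0)=p'(0)-\mu^2=\frac{n\,Y(0)}{2(q+1)}>0 .$$
In particular $p$ and $w$ are positive for small $r>0$. They remain positive as long as $Z>0$, because $pw\ge Z$. By \eqref{coop}, neither $Y$ nor $Z$ can then reach zero. Since also $(1/w)'\ge1$, we obtain for all $\mu$
$$0<p\le1,\qquad0<w\le1/r,\qquad\xi^2\le pw\le1/r .$$
So the solution exists for all $r$, depends smoothly on $\mu$, and satisfies $\mathcal E\ge\rho$.

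Equation \eqref{ode} now gives $p'=\frac n2(1-p^2)+O(1/r)$. Hence, as $r\to\infty$ and uniformly in $\mu$, the first derivatives of $\log a$ and $\log b$ tend to $1$, their second derivatives tend to $0$, and $a,b\to\infty$. These facts alone imply $\mathcal R\to-n(n-1)$ and $\mathcal E\to\rho$.

Choose $r_0$ large and put $A=a(r_0)/\cosh r_0$ and $B=b(r_0)/\sinh r_0$. On $[r_0,r_0+1]$, use a fixed cut-off to interpolate between $\log a$ and $\log(A\cosh r)$, and between $\log b$ and $\log(B\sinh r)$. The asymptotic properties just listed are preserved, so (3) holds for large $r_0$. Nothing has changed for $\mu=1$.
\end{proof}

\subsection{Attaching a handle}

\begin{proposition}\label{handle}
Let $W'$ be obtained from $W$ by attaching a handle of index $k$, with $1\le k\le n-1$. If $W$ carries $\eps$-good pairs for all $\eps>0$, then so does $W'$.
\end{proposition}

\begin{proof}
Take an $\eps$-good pair on $W$. By Lemma \ref{ends} we may assume that $\bar g=dy^2+\gamma$ near $\partial W$, where $\gamma=g_{S^{k-1}}+|dz|^2$ on the attaching region $S^{k-1}\times D^{q+1}$. Put $y=e^{-x}/\cosh r$ and $|z|=e^{-x}\tanh r$. For large $x_0$, the half-tube $\{x\ge x_0\}$ around the attaching sphere is $N_0\times\RR^{q+1}$, where $N_0=[x_0,\infty)\times S^{k-1}$. On it,
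$$g=dr^2+\cosh^2r\,\big(dx^2+e^{2x}g_{S^{k-1}}\big)+\sinh^2r\,g_{S^q},\qquad t=x+\log\cosh r .$$
This is \eqref{warp} with $a=a_1$, $b=b_1$ and $\varphi=x$.

We replace $N_0$ by a disc $N=D^k$. Let $\eta>0$. Let $\mu(x)$ be equal to $1$ near $x_0$ and decrease to $0$ on a long interval, with $|\mu'|+|\mu''|\le\eta$. Put $\varphi(x)=x_0+\int_{x_0}^x\mu$ and $g_N=dx^2+e^{2\varphi}g_{S^{k-1}}$. Once $\mu$ has reached $0$, this metric is a round cylinder of radius at least $e^{x_0}$. We close it by a fixed smooth cap scaled to that radius, on which $\mu=0$ and $\varphi$ is constant. If $k=1$ we simply join the two intervals. For large $x_0$, the three relations \eqref{frozen} hold at each point of $N$ up to $O(\eta)$, and $|\nabla\mu|+|\nabla^2\mu|=O(\eta)$.

On $N\times\RR^{q+1}$ define $g$ and $t$ by \eqref{warp}, using $a=a_\mu$ and $b=b_\mu$ from Lemma \ref{family}, where $\mu$ is now the function on $N$ just constructed. Near $x=x_0$ these agree with the given metric and function. Replacing the half-tube by $N\times\RR^{q+1}$ produces the interior of $W'$.

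We have $a_\mu\ge1$, and by Lemma \ref{family}(2) the $\mu$-derivatives of $\log a_\mu$ and $\log b_\mu$ are bounded uniformly in $r$. Hence $\scal(g)$ and $\Delta t-\rho|\nabla t|^2$ differ from $\mathcal R$ and $\mathcal E$ by $O(\eta)$, uniformly on $N\times\RR^{q+1}$. For small $\eta$, the inequalities \eqref{good} hold with $2\eps$.

Finally, put $\cos\theta=1/\cosh r$. For large $r$ we have
$$y=e^{-\varphi}A^{-1}\cos\theta,\qquad y^2g=e^{-2\varphi}A^{-2}\big(d\theta^2+A^2g_N+B^2\sin^2\theta\,g_{S^q}\big).$$
This extends smoothly to $\theta=\pi/2$, where $|dy|=1$. So the new pair is $2\eps$-good.
\end{proof}

A compact connected manifold with non-empty boundary is obtained from a ball by attaching handles of indices between $1$ and $n-1$. By induction it carries $\eps$-good pairs for all $\eps>0$. Theorem \ref{C} follows from \eqref{super} after rescaling. \qed

\section{Proof of Theorem \ref{B}}\label{proofB}

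We first close up the metrics of the previous section inside a hyperbolic manifold.

\begin{proposition}\label{sum}
Let $V$ be a closed connected manifold of dimension $n\ge3$, and let $\eps>0$. There is $R>0$ with the following property. If $X$ is a closed hyperbolic $n$-manifold containing an embedded ball of radius $R$, then $V\#X$ carries a metric with $\scal\ge-n(n-1)-\eps$, such that $\lambda_0\ge\rho^2-\eps$ on every Galois covering whose monodromy is injective on $\pi_1(X)$.
\end{proposition}

\begin{proof}
Let $W$ be the complement of an open ball in $V$. It carries an $\eps'$-good pair, with $\eps'$ as small as we like. By Lemma \ref{ends} with $\gamma_y=\frac14(1-y^2)^2g_{S^{n-1}}$, we may assume that
$$g=dt^2+\sinh^2t\;g_{S^{n-1}}\qquad\text{for }t\ge T .$$
Let $R=T+L+1$. Remove from $X$ the concentric ball of radius $T+L$ and glue in $\{t\le T+L\}\subset W$. This gives a smooth metric on $V\#X$.

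Apply \eqref{IMS} with $\vartheta$ going linearly from $0$ to $\pi/2$ on $T\le t\le T+L$. One of the two resulting functions is supported in a covering of $W$, where \eqref{super} applies. By the assumption on the monodromy, the other is supported in a disjoint union of domains of $\HH^n$, where $\lambda_0\ge\rho^2$. Hence $\lambda_0\ge\rho^2-\rho\eps'-\pi^2/(4L^2)$. Take $\eps'$ small and $L$ large.
\end{proof}

We need two known results.
\begin{enumerate}
\item Every closed hyperbolic manifold has a finite covering which is stably parallelizable, hence spin \cite{Sul}. Its fundamental group is residually finite, so there are further finite coverings of arbitrarily large injectivity radius.
\item Let $V$ be a closed connected spin manifold of dimension $n\ge5$ with fundamental group $\G$. Let $V_1\to B\G$ be a non-empty closed spin manifold which represents the same class in $\Omega_n^{\rm spin}(B\G)$ as the classifying map of $V$. Then there is a bordism over $B\G$ from $V_1$ to $V$ which is composed of surgeries of codimension at least three. This is the topological part of the bordism theorem for positive scalar curvature; see \cite{GL} and \cite[Section 4]{RS}.
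\end{enumerate}

Now let $V$ be as in Theorem \ref{B}, put $\G=\pi_1(V)$, and fix $\eps>0$. By (1) there is a closed spin hyperbolic $n$-manifold $X$, with $\pi_1(X)\subset\G$, which is large enough for Proposition \ref{sum}. Put
$$V_1=(V\#X)\sqcup(-X).$$
Map $V_1$ to $B\G$ by the identity of $\pi_1(V)$ and the inclusion of $\pi_1(X)$. Give $V\#X$ the metric of Proposition \ref{sum}, and $-X$ its hyperbolic metric. Then $\scal\ge-n(n-1)-\eps$, and the induced $\G$-covering of $V_1$ has $\lambda_0\ge\rho^2-\eps$.

The manifold $V_1$ is spin bordant to $V$ over $B\G$. By (2) and Proposition \ref{surg}, there is a metric on $V$ with $\scal\ge-n(n-1)-2\eps$ and $\lambda_0(\tV)\ge\rho^2-2\eps$. Rescaling and letting $\eps\to0$ gives $\Lambda(V)\ge\rho^2$. The last assertion of Theorem \ref{B} follows from Theorem \ref{known}. \qed

\section{Consequences and remarks}\label{cons}

\subsection{Locally symmetric spaces}

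\begin{proof}[Proof of Corollary \ref{symm}]
The assumptions imply that $n\ge4$ and that $\pi_1(V)$ is non-amenable. Put $c(g_0)=-\scal(g_0)/\lambda_0(\tV,g_0)$. By Theorem \ref{A} and rescaling, it suffices to show that $c(g_0)>c$.

Suppose first that $\tV$ is irreducible, of rank $r$. Let $\alpha$ run over the positive restricted roots, with multiplicities $m_\alpha$, so that $\sum m_\alpha=n-r$. Let $\varrho=\frac12\sum m_\alpha\alpha$, and let $H$ be the unit vector dual to $\varrho/|\varrho|$. It is classical that $\lambda_0=|\varrho|^2$ and $\operatorname{Ric}(H,H)=-\sum m_\alpha\alpha(H)^2$. The metric is Einstein, so by the Cauchy--Schwarz inequality
$$c(g_0)=4n\,\frac{\sum m_\alpha\alpha(H)^2}{\big(\sum m_\alpha\alpha(H)\big)^2}\ge\frac{4n}{n-r}.$$
This exceeds $c$ if $r\ge2$.

In rank one, put $N=n-1$ and let $j\in\{1,3,7\}$ be the multiplicity of the double root. Then $c(g_0)=4(N+1)(N+3j)/(N+j)^2$. The inequality $c(g_0)>c$ is equivalent to
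$$jN^2-(1+j^2)N-3j>0 .$$
This holds for $j=1$, $N\ge5$, for $j=3$, $N\ge7$, and for $j=7$, $N=15$. For the complex hyperbolic plane it is an equality.

If $\tV$ is reducible, both $\scal$ and $\lambda_0$ are additive over the irreducible factors. Each factor has dimension $n_i\le n-2$, so its ratio is at least $4n_i/(n_i-1)>c$.
\end{proof}

\subsection{Manifolds with non-zero $\Ah$-genus}

\begin{proof}[Proof of Corollary \ref{Ahat}]
Let $V_0$ be a product of $k$ K3 surfaces. Apply Proposition \ref{sum} to the universal covering of $V_0\#X$, where $X$ is a large spin hyperbolic manifold. The Pontryagin numbers of $X$ vanish, so $V_0\#X$ has the same non-zero $\Ah$-genus as $V_0$. After rescaling, we obtain values of $\Lambda$ arbitrarily close to $(n-1)^2/4$. The upper bound is Theorem \ref{known}.
\end{proof}

\subsection{What remains open}

In the proof of Theorem \ref{A}, the assumption $n\ge4$ is used only to remove the handles. In dimension three the construction gives the same bounds on a $\G$-covering of $V\#N(S^1\times S^2)$, for some $N$ depending on the data. We do not know whether $\Lambda(V)\ge3/4$ for every closed $3$-manifold with non-amenable fundamental group.

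In higher dimensions, we know no manifold with non-amenable fundamental group for which $\Lambda(V)<(n-1)^2/4$ can be proved. Natural candidates are the connected sum of a torus with two copies of $S^1\times S^{n-1}$, and the product of a hyperbolic surface with a torus of large dimension. By Theorem \ref{A}, any improvement of Davaux's bound for these manifolds is at most $1/4$.

\end{document}
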